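\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\sY}{\mathcal Y}
\newcommand{\bsq}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
{\large\bf Approximate Multiplication with Restricted Rounding Errors}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the iteration ``multiply by a real number $r$ and round to an integer'',
and count the starting values up to $x$ whose rounding errors stay forever in
prescribed intervals of length $1/k$. If $|r|>1$ is not a Pisot or Salem number,
we obtain a power saving for $k=2$, and an exponent $O(\log k/k)$ as $k$ grows.
The exponents depend only on the size of $r$, which may be transcendental. For the
analogue of Mahler's $Z$-numbers in a rational base $p/q$ of bounded size, this
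replaces Flatto's exponent $\log(p/q)/\log q$ by $O(\log q/q)$. It also gives a
characterization of Pisot and Salem numbers by a counting function.
\end{abstract}

\noindent AMS Classification: Primary 11J71; Secondary 11B30, 11B83, 11R06

\section{Introduction}

Our subject is the approximate multiplication map
\[
T_r(n):=\lceil rn\rceil ,
\]
where $r$ is a fixed real number with $|r|>1$. An orbit $y=(y_0,y_1,\ldots)$ of this
map, or any other sequence of integers, has \emph{rounding errors}
\begin{equation}\label{err}
e_j(y):=y_{j+1}-ry_j,\qquad j\ge0 .
\end{equation}
For example, when $r=\frac{13}{10}$ the orbit of $1$ begins
$1,2,3,4,6,8,11,15,20,26$, with errors
\[
0.7,\ 0.4,\ 0.1,\ 0.8,\ 0.2,\ 0.6,\ 0.7,\ 0.5,\ 0 .
\]

Several open problems ask whether the errors can avoid some values forever.
For $r=p/q$ in lowest terms with $q\ge2$, Conjecture~2 of [Lagarias and Sloane 2004]
says that the error $0$ occurs in all but finitely many orbits. The problem of
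[Mahler 1968] and its generalization concern the \emph{$Z_{p/q}$-numbers}, the
real $\xi>0$ with $\{\xi(p/q)^j\}<1/q$ for all $j\ge0$. None are expected when
$q<p<q^2$; see [Flatto, Lagarias and Pollington 1995] and
[Dubickas and Mossinghoff 2009]. An older question of Hardy asks whether
$\|\xi\alpha^j\|$ can tend to $0$ for a transcendental $\alpha>1$ and some $\xi\ne0$.

Short of solving such a problem, one tries to bound the number of exceptions up to
$x$. The standard method counts digits. For $r=p/q$ the first $m$ errors determine
$y_0$ modulo $q^m$, so if only $M$ values of the error are allowed there are
$O(x^{\log M/\log q})$ exceptions. This is how Lagarias and Sloane obtained the
exponent $\log(q-1)/\log q$. The refinement in [Flatto 1992] gives the exponent
\begin{equation}\label{flatto}
\frac{\log(p/q)}{\log q}
\end{equation}
for $Z_{p/q}$-numbers. These exponents are the dimensions of $q$-adic exceptional
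sets. The method looks at only $\log_q x$ steps of each orbit, and it does not apply to
transcendental $r$. For the related problem of the ternary digits of $2^n$,
[Yu 2026] recently used Fourier decay to lower the digit-counting exponent from
$0.631$ to about $0.605$.

We introduce a different method, which uses the whole infinite orbit. Let $k$ be
a positive integer. We say that a set $\sY$ of integer sequences has \emph{width $1/k$} if
\begin{equation}\label{width}
|e_j(y)-e_j(y')|<\frac1k\qquad\mbox{for all } y,y'\in\sY \mbox{ and all } j\ge0 .
\end{equation}
Thus the errors are confined to short intervals, which may move with $j$. Each member
of such a set is determined by its initial term. Let $N_r(k,x)$ be the largest size
of a set of width $1/k$ whose initial terms lie in a closed interval of length $x$.
The orbits of $T_r$ show that $N_r(1,x)=\lfloor x\rfloor+1$.

The Pisot and Salem numbers are the real algebraic integers greater than $1$ whose
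other conjugates have modulus at most $1$. We call $r$ \emph{ordinary} if $|r|>1$ and
$|r|$ is not one of these. Among numbers with $|r|>1$, every nonintegral rational and
every transcendental number is ordinary.

In Section \ref{S2} we reduce the estimation of $N_r(k,x)$, for ordinary $r$, to a
problem about sums of sets of polynomials. In Section \ref{S3} we treat width $1/2$, and prove
\[
N_r(2,x)=O\bigl(x^{1-1/(18+26\log|r|)}\bigr).
\]
Section \ref{S4} contains the main result, Theorem \ref{Tk}. It gives
$N_r(k,x)=O(x^\gamma)$ with
\[
\gamma=18\,|r|\log\log(9|r|)\,\frac{\log 6k}{k},
\]
and a second bound suited to large $|r|$. The exponent therefore tends to zero with
the width, at a rate that does not depend on any denominator.

In Section \ref{S5} we apply this to $Z_{p/q}$-numbers. For bounded $p/q$ we obtain the
exponent $O(\log q/q)$. For $p/q=q^{\sigma}$ with $0<\sigma<1$, where \eqref{flatto}
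equals $\sigma$, we obtain $\max(0,2-1/\sigma)+o(1)$ as $q\to\infty$.

In Section \ref{S6} we count the $\xi\le x$ with $\|\xi\alpha^j\|<\varepsilon$ for all $j$.
There are at least a constant times $x$ of them if $\alpha$ is a Pisot or Salem number, while for every
other $\alpha>1$ the exponent is $O_\alpha(\varepsilon\log(1/\varepsilon))$. These sets were
known to be countable for small $\varepsilon$ (see [Schleischitz 2016]). We know of no
earlier power saving that holds for all transcendental $\alpha$.

Section \ref{S7} gives numerical values and describes the limits of the method. We do not
settle any of the three problems above. The method needs width at most $1/2$, and it
does not improve the known exponents for the base $3/2$ or for orbits that omit just one
value of the error.

The proofs draw on two earlier lines of work. The pigeonhole argument of [Pisot 1938]
forms small integer combinations of the shifts of a \emph{single} sequence. It shows that
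$\alpha$ is a Pisot or Salem number if $\xi\ge1$ and
$\|\xi\alpha^j\|\le 1/(2e\alpha(\alpha+1)(1+\log\xi))$ for all $j$. Because of the factor
$\log\xi$, it says nothing about large $\xi$ when the error bound is fixed. We add
shifts of a bounded number of \emph{different} sequences. This leads to sums of
transcendental dilates, a subject begun in [Konyagin and \L aba 2006]. We take the passage to
polynomials from [Krachun and Petrov 2023], and the use of compressions together
with the Pl\"unnecke--Ruzsa inequalities from [Conlon and Lim 2022]. The theorem of Conlon and Lim
concerns a shift by one place, and here it would save a factor $\exp(c\sqrt{\log x})$. Our power
savings come from shifts by about $\log x$ places.

\paragraph{Notation:} $\{\ \}$ is the fractional part, $\|\ \|$ the distance to the
nearest integer, and logarithms are natural. For a set $A$ we write $mA$ for the
$m$-fold sum $A+\cdots+A$. The coefficient of $z^n$ in a polynomial $a\in\ZZ[z]$ is $a_n$,
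with $a_n=0$ for $n<0$, and $z^jA:=\{z^ja: a\in A\}$. Given $r$, $k$ and $x\ge1$, we put
\[
\alpha:=|r|,\qquad b:=\frac1{\alpha-1},\qquad X:=3k(x+b).
\]

\section{From orbits to polynomials}\label{S2}

A \emph{down-set} is a finite nonempty set $D$ of polynomials with nonnegative integer
coefficients such that $a'\in D$ whenever $a\in D$, $a'\in\ZZ[z]$ and $0\le a'_n\le a_n$ for all $n$.
Every down-set contains $0$. Sums of down-sets, and their multiples by $z^j$, are again
down-sets. Counting the polynomials below a given one, we get
\begin{equation}\label{box}
\sum_n\log(1+a_n)\le\log|D|\qquad\mbox{for all } a\in D .
\end{equation}

\begin{theorem}\label{Tred}
Let $r$ be ordinary, $k\ge2$ and $x\ge1$. There is a down-set $A$ such that
$N_r(k,x)\le(1+b)|A|$ and
\begin{equation}\label{key}
|z^{j_1}A+\cdots+z^{j_k}A|\le X\alpha^{J}
\qquad\mbox{whenever } 0\le j_1,\ldots,j_k\le J .
\end{equation}
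\end{theorem}

\paragraph{Note:} Since $0\in A$, the bound \eqref{key} also holds with fewer than $k$
summands. In particular $|mA|\le X$ for $1\le m\le k$.

\medskip
We need two lemmas, neither of them new. The first is classical (compare
[Bertin et al.\ 1992]), and is the only place where we use that $r$ is ordinary.
We let $z$ act on sequences as the shift, $(zy)_j=y_{j+1}$, so that the rational
sequences form a $\QQ[z]$-module.

\begin{lemma}\label{Lrec}
Let $r$ be ordinary, and let $u$ be an integer sequence with $|e_j(u)|\le1$ for all $j$.
If $P(z)u=0$ for some nonzero $P\in\QQ[z]$, then $|u_0|\le b$.
\end{lemma}

\paragraph{Proof.}
The series $U(w)=\sum_j u_jw^j$ is a rational function, and
\[
(1-rw)U(w)=u_0+\sum_{j\ge0}e_j(u)w^{j+1}.
\]
The right side is holomorphic for $|w|<1$. Suppose $|u_0|>b=\sum_{j\ge1}\alpha^{-j}$.
Then the right side is nonzero at $w=1/r$, so $1/r$ is a pole of $U$, and it is the only pole
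in the open unit disc.

By Fatou's lemma, a rational power series with integer coefficients can be written as
$F/G$ with $F,G\in\ZZ[w]$ coprime and $G(0)=1$. Hence $r$ is a root of the monic integer
polynomial $w^{\deg G}G(1/w)$, and every other root has modulus at most $1$. So $|r|$ is a
Pisot or Salem number, a contradiction. \bsq

\medskip
The second lemma is the compression argument of [Conlon and Lim 2022], written for
several summands.

\begin{lemma}\label{Lcomp}
For every finite nonempty $B\subset\ZZ[z]$ there is a down-set $A$ with $|A|=|B|$ such that
\[
|z^{j_1}A+\cdots+z^{j_k}A|\le|z^{j_1}B+\cdots+z^{j_k}B|
\qquad\mbox{for all } j_1,\ldots,j_k\ge0 .
\]
\end{lemma}

\paragraph{Proof.}
Divide a finite set $V\subset\ZZ[z]$ into \emph{$n$-classes}, two polynomials being in the same
class if they differ only in the coefficient of $z^n$. In each class, with $h$ members say,
replace these coefficients by $0,1,\ldots,h-1$. Call the resulting set $C_n(V)$. The operation
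$C_n$ preserves cardinality and inclusion. Two sets of $h$ and $h'$ integers have at least
$h+h'-1$ sums, so
\begin{equation}\label{comp}
C_n(V)+C_n(V')\subseteq C_n(V+V').
\end{equation}

Let $C(V)$ be the result of applying $C_0,C_1,C_2,\ldots$ in this order. The operations
have no effect once $n$ exceeds all the degrees in $V$. Since $C_n$ fixes $z^jV$ for $n<j$,
and $C_n(z^jV)=z^jC_{n-j}(V)$ for $n\ge j$, we have $C(z^jV)=z^jC(V)$. Put $A=C(B)$.
Repeated use of \eqref{comp} gives
\[
z^{j_1}A+\cdots+z^{j_k}A\subseteq C(z^{j_1}B+\cdots+z^{j_k}B),
\]
and the stated inequality follows.

It remains to see that $A$ is a down-set. After $C_n$ has been applied, the coefficients of $z^n$
are nonnegative, and the set is closed under lowering a positive coefficient of $z^n$ by one.
For $m\ne n$ this lowering maps an $m$-class injectively into another $m$-class, which is
therefore at least as large. So the property survives each later operation $C_m$. \bsq

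\paragraph{Proof of Theorem \ref{Tred}.}
Let $\sY$ be a set attaining $N_r(k,x)$. Subtracting one member from all the members, we may assume
that $0\in\sY$. Then $|y_0|\le x$ and $|e_j(y)|<1$ for all $y\in\sY$. Since $1+b=\alpha b$, we have
$|y_{j+1}|+b\le\alpha(|y_j|+b)$, and so $|y_j|\le\alpha^j(x+b)$.

Fix $j_1,\ldots,j_k$ between $0$ and $J$. The errors \eqref{err} are additive, and
$e_j(z^iy)=e_{j+i}(y)$. Hence the set $z^{j_1}\sY+\cdots+z^{j_k}\sY$ has width $1$, and its members
are determined by their initial terms. These are integers of absolute value at most
$k\alpha^J(x+b)$. Therefore
\begin{equation}\label{keyY}
|z^{j_1}\sY+\cdots+z^{j_k}\sY|\le 2k\alpha^J(x+b)+1\le X\alpha^J .
\end{equation}

Let $\mathcal M$ be the $\QQ[z]$-module generated by $\sY$, and let $\mathcal M_0$ be its torsion
submodule. If $y,y'\in\sY$ and $y-y'\in\mathcal M_0$, then $|y_0-y'_0|\le b$ by Lemma \ref{Lrec}.
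So each coset of $\mathcal M_0$ contains at most $1+b$ members of $\sY$.

The quotient $\mathcal M/\mathcal M_0$ is finitely generated and torsion-free over a principal ideal
domain, so it is isomorphic to $\QQ[z]^R$ for some $R\ge0$. If $d$ exceeds all the degrees
occurring in the image of $\sY$, then the $\QQ[z]$-linear map
$(P_1,\ldots,P_R)\mapsto\sum_i z^{id}P_i$ is injective on that image. After clearing denominators
we have a $\QQ[z]$-linear map $\mathcal M\to\QQ[z]$ that sends $\sY$ onto a set $B\subset\ZZ[z]$ with
$|\sY|\le(1+b)|B|$. By linearity \eqref{keyY} holds with $B$ in place of $\sY$. Now apply
Lemma \ref{Lcomp}. \bsq

\section{Width $1/2$}\label{S3}

Two summands are already enough for a power saving.

\begin{theorem}\label{T2}
If $r$ is ordinary then, for all $x\ge1$,
\[
N_r(2,x)\le(1+b)\,X^{1-1/(18+26\log\alpha)} .
\]
\end{theorem}

We use two standard facts about finite nonempty subsets of an abelian group
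[Tao and Vu 2006, Chapters 2 and 6]. Ruzsa's triangle inequality gives
\begin{equation}\label{tri}
|U|\,|V+W|\le|V-U|\,|U+W| .
\end{equation}
The Pl\"unnecke--Ruzsa inequality says that if $|2A|\le K|A|$ then $|mA-nA|\le K^{m+n}|A|$ for all
$m,n\ge0$.

\paragraph{Proof.}
Take $A$ from Theorem \ref{Tred} with $k=2$, and write $|A|=X^{1-\delta}$, where $\delta\ge0$. We must show
that $\delta\ge1/(18+26\log\alpha)$, so we may assume $\delta<\frac12$. Since $|2A|\le X=X^\delta|A|$, the
Pl\"unnecke--Ruzsa inequality gives
\[
|4A|\le X^{1+3\delta},\qquad |2A-A|\le X^{3\delta}|A| .
\]
Apply \eqref{tri} first to $(U,V,W)=(A,\,2A,\,z^j(2A))$, and then to $(z^jA,\,z^j(2A),\,A)$.
With \eqref{key} this gives
\begin{equation}\label{four}
|2A+z^j(2A)|\le X^{3\delta}|A+z^j(2A)|\le X^{6\delta}|A+z^jA|\le X^{1+6\delta}\alpha^j .
\end{equation}

Some $a\in2A$ has at least $|A|^2/|2A|\ge X^{1-2\delta}$ representations as an ordered sum of two members of $A$.
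It has at most $\prod_n(1+a_n)$ representations. So, putting $f(n)=\log(1+a_n)$ and $F=\sum_nf(n)$, we have
\begin{equation}\label{F}
F\ge(1-2\delta)\log X>0 .
\end{equation}
Let $s\ge1$ be the number of nonzero coefficients of $a$. We have $2a\in4A$, and
$1+2a_n\ge\frac32(1+a_n)$ when $a_n\ge1$. Hence \eqref{box} gives
$F+s\log\frac32\le(1+3\delta)\log X$. Comparing with \eqref{F},
\begin{equation}\label{s}
s\le\frac{5\delta\log X}{\log(3/2)}\le13\,\delta\log X .
\end{equation}

Next we find a short shift that moves much of $a$ off itself. Summing over pairs $n'<n$ of
positions of nonzero coefficients, we get
\[
\sum_{j=1}^{s}\sum_n\min\bigl(f(n),f(n-j)\bigr)\le\sum_{n'<n}\frac{f(n)+f(n')}2=\frac{(s-1)F}2 .
\]
So for some $j$ with $1\le j\le s$ the inner sum on the left is at most $F/2$. For this $j$,
\[
\sum_n\log(1+a_n+a_{n-j})\ge\sum_n\max\bigl(f(n),f(n-j)\bigr)\ge\tfrac32F .
\]
The polynomial $a+z^ja$ belongs to the down-set $2A+z^j(2A)$. Combining \eqref{box}, \eqref{four}, \eqref{F} and
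\eqref{s}, and dividing by $\log X$, we obtain
\[
\tfrac32(1-2\delta)\le1+6\delta+13\,\delta\log\alpha .
\]
This rearranges to $\delta\ge1/(18+26\log\alpha)$. \bsq

\begin{coro}
Let $r$ be ordinary. All but $O(x^{1-1/(18+26\log|r|)})$ of the integers $n$ with $|n|\le x$ have an orbit under $T_r$
containing both an error in $[0,\frac12)$ and an error in $[\frac12,1)$.
\end{coro}

\paragraph{Proof.}
The orbits that stay in one of the two halves form a set of width $1/2$. \bsq

\medskip
For $|r|<2$ this exponent is less than $0.973$. For $r=p/q$ the digit count gives
$\log\lceil q/2\rceil/\log q$, which tends to $1$ as $q$ grows.

\section{Width $1/k$}\label{S4}

With more summands the exponent becomes small.

\begin{theorem}\label{Tk}
Let $r$ be ordinary and $k\ge2$. Then
\[
N_r(k,x)\le(1+b)\,X^{\gamma}\qquad\mbox{for all } x\ge1,
\]
where $\gamma$ may be chosen in either of the following ways.

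(1) For every $k$,
\[
\gamma=18\,\alpha\log\log(9\alpha)\,\frac{\log 6k}{k}.
\]

(2) For $k\le\alpha$,
\[
\gamma=1-\frac{\log k-4\log(1+\log\alpha)-6}{\log\alpha}.
\]
\end{theorem}

For a polynomial $a$ with nonnegative integer coefficients, its \emph{support} is the set of $n$ with $a_n\neq0$.
Let $s(a)$ be the size of the support, and put
\[
\Lambda(a):=\sum_{a_n\ne0}\log a_n .
\]
The proof rests on two lemmas that pull in opposite directions. The first says that a large set with a small
sumset has a member for which $s$ or $\Lambda$ is large. No bound on the degrees is assumed, since Theorem
\ref{Tred} provides none.

\begin{lemma}\label{Lcount}
Let $A$ be a down-set, $K$ a positive integer and $\eta>0$. Then some $a\in A$ satisfies
\[
\log|A|\le\frac{\log|KA|}{K}+(1+\eta)\Lambda(a)+s(a)\log\bigl(eK(1+1/\eta)\bigr).
\]
\end{lemma}

\paragraph{Proof.}
Put $Q=1+1/\eta$, so that $\sum_{h\ge1}h^{-1-\eta}\le Q$. For each polynomial $a$ with nonnegative integer coefficients define
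\[
v(a)=(KQ)^{-s(a)}e^{-(1+\eta)\Lambda(a)},\qquad w(a)=e^{-s(a)}v(a).
\]
Fix $c\in KA$. The sum of $v(a)$ over all $a$ supported within the support of $c$ is
\[
\Bigl(1+\frac1{KQ}\sum_{h\ge1}h^{-1-\eta}\Bigr)^{s(c)}\le\Bigl(1+\frac1K\Bigr)^{s(c)}\le e^{s(c)/K}.
\]
If $c=a^{(1)}+\cdots+a^{(K)}$ with all $a^{(i)}\in A$, then the support of $c$ is the union of the supports of the
$a^{(i)}$. In particular $\sum_is(a^{(i)})\ge s(c)$. Summing over all such representations of $c$,
\[
\sum w(a^{(1)})\cdots w(a^{(K)})\le e^{-s(c)}\bigl(e^{s(c)/K}\bigr)^K=1 .
\]
Now sum over $c$ to get $\bigl(\sum_{a\in A}w(a)\bigr)^K\le|KA|$. If $a\in A$ minimizes $w$, then
$|A|\,w(a)\le|KA|^{1/K}$. Taking logarithms gives the lemma. \bsq

\medskip
The second lemma says that \eqref{key} forces $s$ and $\Lambda$ to be small for every member of $A$.

\begin{lemma}\label{Lshift}
Let $A$ be a down-set satisfying \eqref{key}. Let $m$ and $l$ be positive integers with $ml\le k$, and let
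$\lambda\ge1$ be real. For $a\in A$ put $U=\Lambda(a)+s(a)\log m$. Then $U\le\log X$, and
\begin{equation}\label{shift}
\bigl(1-e^{-l/\lambda}\bigr)\,U\le s(a)\log\alpha+\frac{\log X}{\lambda}.
\end{equation}
\end{lemma}

\paragraph{Proof.}
Write $s=s(a)$; we may assume $s\ge1$. Put $f(n)=\log(1+ma_n)$, so that $U\le\sum_nf(n)$. Since $ma\in mA$,
the first assertion follows from \eqref{box}.

Let $H=\lceil\lambda s\rceil$, and choose $j_1,\ldots,j_l$ independently and uniformly from $\{0,\ldots,H-1\}$.
The polynomial $m(z^{j_1}+\cdots+z^{j_l})a$ lies in a sum of $ml\le k$ shifted copies of $A$, all the shifts
being at most $\lambda s$. By \eqref{box} and \eqref{key}, every choice of the $j_i$ satisfies
\begin{equation}\label{up}
\sum_n\max_{1\le i\le l}f(n-j_i)\le\log X+\lambda s\log\alpha .
\end{equation}

We bound the expected value of the left side from below. For $u>0$ let $\pi_u(n)$ be the probability that
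$f(n-j_1)>u$. Then
\[
\pi_u(n)\le\frac sH\le\frac1\lambda,\qquad \sum_n\pi_u(n)=\#\{n:f(n)>u\}.
\]
The function $1-(1-t)^l$ is concave on $[0,1]$ and vanishes at $0$. Comparing it with its chord over $[0,1/\lambda]$ gives
\[
\mbox{Prob}\Bigl[\max_if(n-j_i)>u\Bigr]=1-(1-\pi_u(n))^l
\ge\lambda\bigl(1-e^{-l/\lambda}\bigr)\pi_u(n).
\]
Sum this over $n$ and integrate over $u>0$. We find that the expected value of the left side of \eqref{up} is at least
$\lambda(1-e^{-l/\lambda})\sum_nf(n)$. Dividing by $\lambda$ gives \eqref{shift}. \bsq

\paragraph{Proof of Theorem \ref{Tk}.}
Take $A$ from Theorem \ref{Tred}. We must show that $|A|\le X^\gamma$. Since $|A|\le X$, we may assume $\gamma<1$.

For part (1), put
\[
m=\lceil e^2\alpha\rceil,\qquad \tau=\log\log m,\qquad l=\lfloor k/m\rfloor,\qquad \lambda=l/\tau .
\]
Then $8\le m\le8.4\,\alpha$ and $0.73\le\tau\le\log\log(9\alpha)$. From $\gamma<1$ we get
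$k>18\,\alpha\tau\log12>44\,\alpha\tau>32\,\alpha$. Hence $k>m$ and
\[
l\ge\frac k{2m}\ge\frac k{17\alpha}>\tau ,
\]
so that $\lambda\ge1$. The factor $\theta=1-e^{-l/\lambda}$ equals $1-1/\log m$. Thus $\theta\ge\frac12$ and
$\theta\log m\ge1+\log\alpha$. Inserting these in \eqref{shift}, we see that every $a\in A$ satisfies
\[
s(a)+\tfrac12\Lambda(a)\le\frac{\log X}\lambda\le\frac{17\alpha\tau}k\log X .
\]
Now apply Lemma \ref{Lcount} with $K=k$ and $\eta=1$. Since $|kA|\le X$, $2e<6$ and $\log6k\ge4$, we obtain
\[
\log|A|\le\frac{\log X}k+\bigl(s(a)+\tfrac12\Lambda(a)\bigr)\log6k
\le\frac{1+17\alpha\tau\log6k}k\,\log X\le\gamma\log X .
\]

For part (2), write $L=\log\alpha$. The assumption $\gamma<1$ means that $k>e^6(1+L)^4$, and so $L\ge\log k>6$. Put
\[
K=\lceil L\rceil,\qquad\eta=1/L,\qquad\lambda=L,\qquad l=\lceil L\log L\rceil,\qquad m=\lfloor k/l\rfloor .
\]
Then $K\le k$, $l\le(1+L)^2\le k$ and $m\ge k/(2l)$. Let $c=\log(eK(1+L))$ and $\Delta=\log m-c$. We have
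$c\le1+2\log(1+L)$, and therefore
\begin{equation}\label{Delta}
0<\log k-4\log(1+L)-2\le\Delta\le L .
\end{equation}
Let $a$ be the polynomial supplied by Lemma \ref{Lcount}, and put $s=s(a)$ and $U=\Lambda(a)+s\log m$. Lemma \ref{Lshift}
gives $U\le\log X$ and $(1-1/L)U\le sL+(\log X)/L$. Hence $sL\ge U-2(\log X)/L$. Using \eqref{Delta},
\[
\Lambda(a)+cs=U-s\Delta\le U\Bigl(1-\frac\Delta L\Bigr)+\frac{2\Delta}{L^2}\log X
\le\Bigl(1-\frac{\Delta-2}L\Bigr)\log X .
\]
The two remaining terms in Lemma \ref{Lcount}, namely $(\log|KA|)/K$ and $\eta\Lambda(a)$, are each at most $(\log X)/L$. So
\[
\log|A|\le\Bigl(1-\frac{\Delta-4}L\Bigr)\log X\le\gamma\log X ,
\]
again by \eqref{Delta}. \bsq

\paragraph{Remark.}
Let $r=p/q$, and consider the orbits of $T_r$ whose errors lie among $M$ consecutive multiples of $1/q$, where
$2\le M\le(q+1)/2$. They form a set of width $1/k$ with $k=\lfloor(q-1)/(M-1)\rfloor$. For bounded $r$,
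part (1) gives the exponent $O((M/q)\log(6q/M))$, to be compared with $\log M/\log q$. If $M/q$ is small and fixed, the first
exponent stays small as $q\to\infty$, while the second tends to $1$.

\section{$Z$-numbers}\label{S5}

Let $p>q\ge2$ be coprime integers, and let $Z(x)$ be the number of $Z_{p/q}$-numbers in $(0,x]$. Define
\[
\beta(p,q):=\limsup_{x\to\infty}\frac{\log(1+Z(x))}{\log x}.
\]

\begin{theorem}\label{TZ}
Suppose that $q<p\le q^2/2$, and put $r=p/q$.

(1) We have
\[
\beta(p,q)\le27\,r^2\log\log(9r)\,\frac{\log6q}{q}.
\]

(2) If $q\to\infty$ and $\log r/\log q\to\sigma<1$, then $\beta(p,q)\to0$ when $\sigma\le\frac12$, and
\[
\limsup\beta(p,q)\le2-\frac1\sigma\qquad\mbox{when } \sigma\ge\tfrac12 .
\]
\end{theorem}

\paragraph{Proof.}
Given a $Z_{p/q}$-number $\xi\le x$, write $\xi r^j=y_j+u_j$ with $y_j\in\ZZ$ and $0\le u_j<1/q$. The sequence $y$
determines $\xi=\lim y_j/r^j$, and $0\le y_0\le x$. The integer
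\[
q\,e_j(y)=qy_{j+1}-py_j=pu_j-qu_{j+1}
\]
lies strictly between $-1$ and $r$, so it is one of $0,1,\ldots,\lfloor r\rfloor$. These sequences therefore form a set of
width $1/k$, where $k=\lfloor(q-1)/\lfloor r\rfloor\rfloor$. Thus $Z(x)\le N_r(k,x)$.

Since $2\lfloor r\rfloor<2r\le q$, we have $k\ge2$. Also $k+1\ge q/\lfloor r\rfloor$, so that
$2q/(3r)\le k\le q$. Part (1) now follows from Theorem \ref{Tk}(1), and it implies part (2) for $\sigma<\frac12$.

For $\sigma\ge\frac12$ put $k'=\min(k,\lfloor r\rfloor)$. Then $N_r(k,x)\le N_r(k',x)$. Moreover $r\to\infty$ and
$\log k'/\log r\to(1-\sigma)/\sigma$. Theorem \ref{Tk}(2), applied with $k'$, gives an exponent tending to $2-1/\sigma$. \bsq

\paragraph{Remark.}
In part (2) the exponent \eqref{flatto} tends to $\sigma$. Since $\sigma-(2-1/\sigma)=(1-\sigma)^2/\sigma$, the new
bound is smaller throughout the range $0<\sigma<1$.

\section{Pisot and Salem numbers}\label{S6}

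We now turn to the powers of an arbitrary real number modulo $1$.

\begin{theorem}\label{Tarc}
Let $\alpha>1$ be ordinary, and let $I_0,I_1,\ldots$ be half-open arcs in $\RR/\ZZ$, all of the same length $t$, where
$0<t\le1/(2(\alpha+1))$. Put $k=\lfloor1/((\alpha+1)t)\rfloor$. Then any interval of length $x\ge1$ contains at most
$N_\alpha(k,x+1)$ numbers $\xi$ such that
\[
\xi\alpha^j\in I_j \pmod 1\qquad\mbox{for all } j\ge0 .
\]
Hence their number is $O(x^\gamma)$, uniformly in the positions of the arcs and of the interval, with
\[
\gamma\le1-\frac1{18+26\log\alpha}\qquad\mbox{and}\qquad\gamma=O_\alpha\bigl(t\log(1/t)\bigr).
\]
\end{theorem}

\paragraph{Proof.}
Lift each $I_j$ to a real interval of length $t$, and write $\xi\alpha^j=y_j+u_j$ with $y_j\in\ZZ$ and $u_j$ in that interval.
Different $\xi$ give different sequences $y$, and the initial terms lie in an interval of length $x+1$. We have
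$e_j(y)=\alpha u_j-u_{j+1}$, so the $j$-th errors of two such sequences differ by less than $(\alpha+1)t\le1/k$.
This proves the first assertion. As $k\ge2$, the rest follows from Theorems \ref{T2} and \ref{Tk}. \bsq

\medskip
Let $H_\alpha(\varepsilon,x)$ be the number of $\xi\in(0,x]$ with $\|\xi\alpha^j\|<\varepsilon$ for all $j\ge0$. It is classical that Pisot and
Salem numbers have many such multipliers; they are the numbers whose powers form a harmonious set in the sense of
[Meyer 1972]. The next result says that a much weaker counting property already characterizes them.

\begin{coro}\label{Cchar}
For a real number $\alpha>1$ the following are equivalent.

(i) $\alpha$ is a Pisot or Salem number.

(ii) For every $\varepsilon>0$ there is $c>0$ such that $H_\alpha(\varepsilon,x)\ge cx$ for all large $x$.

(iii) There is $\delta>0$ such that, for every $\varepsilon>0$, we have $H_\alpha(\varepsilon,x)\ge x^\delta$ for arbitrarily large $x$.
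\end{coro}

\paragraph{Proof.}
Clearly (ii) implies (iii), and Theorem \ref{Tarc} with $t=2\varepsilon$ shows that (iii) implies (i). We recall why (i) implies (ii).
Let $\alpha$ have degree $d$. The conjugates embed $\ZZ[\alpha]$ as a lattice in $\RR^d$. Require that $|\xi|\le x$ and that every other
conjugate of $\xi$ have modulus less than $\varepsilon/d$. This defines a symmetric convex body with volume proportional to $x$.
By van der Corput's form of Minkowski's theorem, such a body contains at least $m$ pairs $\pm\xi$ of nonzero lattice points
once its volume exceeds $m2^d$ times the covolume. For each of these points the trace of $\xi\alpha^j$ is an integer that differs from
$\xi\alpha^j$ by less than $\varepsilon$. \bsq

\medskip
In Hardy's problem the exponent is zero, however slowly the errors are allowed to decay.

\begin{coro}
Let $\alpha>1$ be ordinary and let $\varepsilon_j\to0$. For every $\delta>0$, the number of $\xi\in(0,x]$ with
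$\|\xi\alpha^j\|\le\varepsilon_j$ for all $j\ge0$ is $O(x^\delta)$.
\end{coro}

\paragraph{Proof.}
By Theorem \ref{Tarc} there is $\varepsilon>0$ with $H_\alpha(\varepsilon,x)=O(x^\delta)$. Choose $i$ so that $\varepsilon_j<\varepsilon$ for $j\ge i$.
Then the numbers $\xi\alpha^i$ are counted by $H_\alpha(\varepsilon,\alpha^ix)$. \bsq

\paragraph{Remark.}
The sets in Theorem \ref{Tarc} can contain nonzero numbers. By [Boyd 1969] there are arbitrarily large transcendental $\alpha$ for which
some $\xi>0$ satisfies $\|\xi\alpha^j\|\le1/((\alpha-1)(\alpha-3))$ for all $j\ge0$.

\section{Numerical values and limits of the method}\label{S7}

The following table compares the two exponents for $Z_{p/q}$-numbers when $p=\frac32q+1$, so that $k=q-1$. The entries are rounded, and we have
not tried to optimize the constants.
\[
\begin{array}{rcccc}
q: & 10^4 & 10^5 & 10^6 & 10^9\\
\mbox{exponent \eqref{flatto}}: & 0.044 & 0.035 & 0.029 & 0.020\\
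\mbox{Theorem \ref{Tk}(1)}: & 0.028 & 0.0034 & 0.00040 & 0.00000058
\end{array}
\]

Three examples show how much can be extracted from \eqref{key} alone.

(1) Any set with $|A|\le X^{1/k}$ satisfies \eqref{key}. So for fixed $\alpha$ the exponent in Theorem \ref{Tk}(1) is within a factor
$O(\log k)$ of the best that \eqref{key} can give.

(2) Let $k\le\alpha$, and let $A$ consist of the polynomials of degree less than $n$ with coefficients between $0$ and
$\lfloor\alpha/k\rfloor-1$. Then \eqref{key} holds with $X=\alpha^n$, and $|A|=\lfloor\alpha/k\rfloor^n$. So the main term
$1-\log k/\log\alpha$ in Theorem \ref{Tk}(2) is the best that \eqref{key} can give.

(3) When $q=3$, the orbits excluded by the conjecture of Lagarias and Sloane have errors in $\{\frac13,\frac23\}$, so they form a set
of width $1/2$. However, the set $A$ of polynomials of degree less than $n$ with coefficients $0$ and $1$ has
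$|A+z^jA|\le3^n(4/3)^j$. Since $|p/3|\ge4/3$, it satisfies \eqref{key} with $k=2$ and $X=3^n$. Its size is $X^{\log2/\log3}$, which matches
their bound exactly.

It would be interesting to know whether a power saving that depends only on $|r|$ and the width holds for every width less than $1$.

\section*{References}
\begin{description}

\item[{[Bertin et al.\ 1992]}]
M.-J. Bertin, A. Decomps-Guilloux, M. Grandet-Hugot, M. Pathiaux-Delefosse and J.-P. Schreiber,
{\em Pisot and Salem Numbers}, Birkh\"auser, Basel, 1992.

\item[{[Boyd 1969]}]
D. W. Boyd, Transcendental numbers with badly distributed powers,
{\em Proc. Amer. Math. Soc.}, {\bf 23} (1969), 424--427.

\item[{[Conlon and Lim 2022]}]
D. Conlon and J. Lim, Sums of transcendental dilates, arXiv:2212.10128.

\item[{[Dubickas and Mossinghoff 2009]}]
A. Dubickas and M. J. Mossinghoff, Lower bounds for $Z$-numbers,
{\em Math. Comp.}, {\bf 78} (2009), 1837--1851.

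\item[{[Flatto 1992]}]
L. Flatto, $Z$-numbers and $\beta$-transformations, in {\em Symbolic Dynamics and its Applications},
Contemp. Math., {\bf 135}, Amer. Math. Soc., 1992, pp. 181--201.

\item[{[Flatto, Lagarias and Pollington 1995]}]
L. Flatto, J. C. Lagarias and A. D. Pollington, On the range of fractional parts $\{\xi(p/q)^n\}$,
{\em Acta Arith.}, {\bf 70} (1995), 125--147.

\item[{[Konyagin and \L aba 2006]}]
S. Konyagin and I. \L aba, Distance sets of well-distributed planar sets for polygonal norms,
{\em Israel J. Math.}, {\bf 152} (2006), 157--179.

\item[{[Krachun and Petrov 2023]}]
D. Krachun and F. Petrov, On the size of $A+\lambda A$ for algebraic $\lambda$,
{\em Mosc. J. Comb. Number Theory}, {\bf 12} (2023), 117--126.

\item[{[Lagarias and Sloane 2004]}]
J. C. Lagarias and N. J. A. Sloane, Approximate squaring,
{\em Experiment. Math.}, {\bf 13} (2004), 113--128; arXiv:math/0309389.

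\item[{[Mahler 1968]}]
K. Mahler, An unsolved problem on the powers of $3/2$,
{\em J. Austral. Math. Soc.}, {\bf 8} (1968), 313--321.

\item[{[Meyer 1972]}]
Y. Meyer, {\em Algebraic Numbers and Harmonic Analysis}, North-Holland, Amsterdam, 1972.

\item[{[Pisot 1938]}]
C. Pisot, La r\'epartition modulo 1 et les nombres alg\'ebriques,
{\em Ann. Scuola Norm. Sup. Pisa} (2), {\bf 7} (1938), 205--248.

\item[{[Schleischitz 2016]}]
J. Schleischitz, Integral powers of numbers in small intervals modulo 1: the cardinality gap phenomenon,
arXiv:1501.07176.

\item[{[Tao and Vu 2006]}]
T. Tao and V. H. Vu, {\em Additive Combinatorics}, Cambridge University Press, 2006.

\item[{[Yu 2026]}]
H. Yu, Ternary expansions of $2^n$, arXiv:2611.35742.

\end{description}

\end{document}
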